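# On the largest dimension in which random projections are Gaussian and conditional means are linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most low-dimensional projections of a high-dimensional random vector are nearly Gaussian, and the conditional mean given such a projection is nearly linear. For general distributions, the known results stop when the dimension $p$ of the projection reaches the logarithm of the ambient dimension $d$. We determine how large $p$ may be, up to a constant factor, for each distribution whose density is at most exponentially large in $d$. Apart from fluctuations of the norm, a typical $p$-dimensional projection is as far from Gaussian as the whole vector observed in white noise, at a signal-to-noise ratio of order $p/d$. Under a thin-shell bound, the same comparison holds for the nonlinearity of the conditional mean. This yields necessary and sufficient conditions for both phenomena, without independence or convexity assumptions.

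## 1. Introduction

### 1.1. Informal summary

Let $Z$ be a random $d$-vector, and let $B$ be a $d\times p$ matrix with orthonormal columns. Two properties of the standard Gaussian law persist, approximately and for most $B$, far beyond the Gaussian case. The projection $B'Z$ is nearly Gaussian, as shown by Sudakov [27] and by Diaconis and Freedman [8]. And $\mathbb E[Z\mid B'Z]$ is nearly linear, as shown by Hall and Li [13] and by Leeb [17]. The second property is the usual justification for linear submodels and for inverse regression with non-Gaussian regressors. There, $p$ is the number of explanatory variables, so one needs to know how large $p$ may be.

For fixed $p$, a necessary and sufficient condition for Gaussian projections is given in [9]. For growing $p$, the general results are confined to a logarithmic range. Meckes [20] obtains Gaussian projections up to $p$ of order $\log d/\log\log d$. The entropy bounds of Reeves [23] contain a factor exponential in $p$. Steinberger and Leeb [26] obtain linear conditional means and constant conditional variances for $p=o(\log d)$, and they leave open whether their bounds are tight. Polynomial ranges are known under additional structure, notably log-concavity [11, 14]; see [15] for the optimal rate in that class when $p=1$.

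We find the admissible range of $p$ for each individual distribution. Let $G\sim N(0,I_d)$ be independent of $Z$, and set
$$Z_t=\sqrt t\,Z+\sqrt{1-t}\,G .$$
We show that $p$ exact coordinates of $Z$ in a random basis reveal as much non-Gaussianity as $Z_t$ does, for $t$ of order $p/d$. The second problem involves no random matrix. It is also much easier to analyze, because $Z_t$ has a smooth density and the noise respects product structure. The resulting formula for the critical dimension is a counterpart, for probability measures, of the formula for the Dvoretzky dimension of a convex body [21].

Section 2 states the results, and Section 3 gives examples. Section 4 contains the main argument. The more technical proofs are in the appendices.

### 1.2. Outline of results

Write $\gamma_n$ for the standard Gaussian law on $\mathbb R^n$, and $D(X)$ for the relative entropy of a random $n$-vector $X$ with respect to $\gamma_n$. Define $X_t$ like $Z_t$ for $0\le t\le1$, and set $X_t=X$ for $t>1$. Let $\nu_{d,p}$ be the uniform distribution of $B$. For projections, we study
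$$\mathcal D(p)=\int D(B'Z)\,\nu_{d,p}(dB),\qquad
\mathcal N(p)=\int \mathbb E\big\|\mathbb E[Z\mid B'Z]-BB'Z\big\|^2\,\nu_{d,p}(dB),$$
$$\mathcal V(p)=\frac1d\int \mathbb E\big\|\operatorname{Var}[Z\mid B'Z]-(I_d-BB')\big\|_F^2\,\nu_{d,p}(dB),$$
where $\|\cdot\|_F$ is the Frobenius norm. For white noise, we study
$$\mathcal D_*(t)=D(Z_t),\qquad \mathcal N_*(t)=\mathbb E\big\|\mathbb E[Z\mid Z_t]-\sqrt t\,Z_t\big\|^2 .$$
All five quantities vanish if $Z$ is standard Gaussian. Our results place $\mathcal D(p)$ between $\mathcal D_*(cp/d)$ and $\mathcal D_*(Cp/d)$, up to explicit errors, and they do the same for $\mathcal N(p)$, up to constant factors.

The lower bound on $\mathcal D(p)$ is a Gaussian version of Samorodnitsky's comparison between noise and erasures [25], and we prove it by the tensorization argument of [22]. Our main contribution is the reverse inequality, together with both inequalities for conditional means.

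**Remark 1.1.** The quantity $\mathcal N(p)$ is not divided by $d$, so it controls the probability studied in [26, (1.1)]. If $\mathcal N(p)\le\varepsilon^2$, then Markov's inequality gives a set $\mathbb G$ with $\nu_{d,p}(\mathbb G^c)\le\varepsilon$ and
$$\sup_{B\in\mathbb G}\mathbb P\big(\|\mathbb E[Z\mid B'Z]-BB'Z\|>x\big)\le\varepsilon/x^2,\qquad x>0 .$$

## 2. Results

Set $b_Z=\|Z\|^2/d-1$ and $w=\mathbb E\min\{b_Z^2,|b_Z|\}$. We use two bounds, in which $K\ge1$ is a constant.

**(c1)** $Z$ has a Lebesgue density $f\le K^d$, and $\mathbb E\|Z\|^2\le Kd$.

**(c2)** $\mathbb Eb_Z=0$ and $\mathbb Eb_Z^4\le K/d^2$.

The density bound in (c1) is condition (b2) of [26] with $k=1$. For standardized $Z$, the bound (c2) follows from condition (b1)(a) of that paper. We need no analogue of its conditions (b1)(b) and (b1)(c). Throughout, $c$ and $C$ denote positive constants that depend only on $K$, unless stated otherwise.

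**Theorem 2.1.** *Suppose that (c1) holds, and let $1\le p\le d$.*

*(i) We have*
$$\mathcal D(p)\ \le\ \mathcal D_*(Cp/d)+C\big(pw+p/d+e^{-p}\big).$$

*(ii) Conversely,*
$$\mathcal D_*\big(p/(20d)\big)\le\mathcal D(p)+Ce^{-p}\qquad\text{and}\qquad pw\le C\big(1+\mathcal D(p)\big).$$

**Theorem 2.2.** *Suppose that (c1) and (c2) hold. There is a constant $C$ such that the following holds whenever $p\ge1$ and $2\log d\le p\le d/(2C)$.*

*(i) For every $k\le p$,*
$$\mathcal N(k)+\mathcal V(k)\ \le\ C\,\mathcal N_*(Cp/d)+C(p/d)^{1/8}.$$

*(ii) Conversely,*
$$\mathcal N_*\big(p/(Cd)\big)\ \le\ C\,\mathcal N(p)+Cp/d .$$

These bounds identify the critical dimensions. Set
$$p_*=\max\{0\le p\le d:\mathcal D(p)\le1\},\qquad t_*=\sup\{t\in[0,1]:\mathcal D_*(t)\le1\}.$$
The number $p_*$ is a threshold, because $\mathcal D(p)/p$ is nondecreasing. Indeed, $\mathcal D(p)\le p/p_*$ for $1\le p\le p_*$, and $\mathcal D(p)\ge p/(p_*+1)$ for $p>p_*$.

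**Corollary 2.3.** *(i) Under (c1),*
$$c\,\min\{1/w,\ d\,t_*\}\ \le\ 1+p_*\ \le\ C\,\min\{1/w,\ d\,t_*\}.$$

*(ii) For each $d$, let $Z=Z^{(d)}$ satisfy (c1) and (c2) with the same $K$. Let $q_d\le d$ satisfy $q_d/\log d\to\infty$. Then $\mathcal N(p_d)\to0$ for every sequence $p_d=o(q_d)$ if and only if $\mathcal N_*(p_d/d)\to0$ for every such sequence.*

In total variation, an entropy bound can replace (c1).

**Theorem 2.4.** *For each $d$, let $Z=Z^{(d)}$ satisfy $D(Z)=O(d)$. Let $q_d\le d$ satisfy $q_d\to\infty$. The following are equivalent.*

*(i) For every sequence of positive integers $p=o(q_d)$,*
$$\int\|\mathcal L(B'Z)-\gamma_p\|_{TV}\,\nu_{d,p}(dB)\to0 .$$

*(ii) For every such sequence, $\sqrt p\,b_Z\to0$ in probability and $\|\mathcal L(Z_{p/d})-\gamma_d\|_{TV}\to0$.*

This extends the theorem of Diaconis and Freedman to growing $p$, with a converse. The first condition in (ii) sharpens their condition on the norm. The second replaces their condition that independent copies of $Z$ are nearly orthogonal.

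**Remark 2.5.** Some regularity assumption is unavoidable. If $Z$ takes finitely many values, then $\mathcal D(1)=\infty$, whereas $\mathcal D_*(t)<\infty$ for all $t<1$.

## 3. Examples and extensions

The claims of this section are proved in Appendix C.

### 3.1. Examples

**Example 3.1.** Suppose that $Z$ satisfies (c1) and the Poincaré inequality $\operatorname{Var}g(Z)\le K\,\mathbb E\|\nabla g(Z)\|^2$. Suppose also that its moments up to order $r\ge2$ are those of $\gamma_d$; for $r=2$, this just means that $Z$ is standardized. Then (c2) holds, with a constant depending only on $K$, and
$$\mathcal N_*(t)\le r!\,K^r\,d\,t^r(1-t)^{2-r},\qquad 0\le t<1. \tag{3.1}$$
Hence $\mathcal N(p)\to0$ for $p=o(d^{1-1/r})$, and $\mathcal D(p)\to0$ for $p=o(d^{1-1/(r+1)})$. Both exponents are optimal in this class.

The example covers, for instance, standardized images of a Gaussian vector under bi-Lipschitz maps with fixed constants. By [3] and [16], it also covers standardized log-concave vectors.

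**Example 3.2.** Let $S$ be uniformly distributed on a list of $N$ vectors in $\{-1,1\}^d$. Set $Z=(S+G_0)/\sqrt2$, with $G_0\sim\gamma_d$ independent of $S$. Then (c1) and (c2) hold with an absolute constant.

(i) For every list, $\mathcal N(p)\ge cd$ whenever $C\log(Nd)\le p\le cd$.

(ii) Let the vectors be drawn independently and uniformly, with $\log N/\log d\to\infty$ and $\log N=o(d^{2/3})$. Then the expectation of $\mathcal N(p)$ tends to zero for $p\le c\log N$.

Here the nonlinearity rises from $o(1)$ to its maximal order $d$ while $p$ changes by a constant factor.

### 3.2. The logarithmic range

In Example 3.2, one can choose the list so that $N\le Cd^{10}$ and the components of $S$ are symmetric and 20-wise independent [1]. Then $Z$ is standardized and satisfies conditions (b1) and (b2) of [26] for $k=2$ and $k=4$, with constants independent of $d$. Yet the conclusion of that paper on conditional means fails for $C\log d\le p\le cd$. So the logarithmic range of Steinberger and Leeb has the best possible order under their assumptions.

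### 3.3. Conditional variances

Under (c1) and (c2), we also have
$$\frac1p\sum_{k<p}\mathcal V(k)\le C\big(\mathcal N(p)/p+1/d\big),\qquad 1\le p\le d/2 . \tag{3.2}$$
So conditional variances can stay nearly constant well after conditional means have become nonlinear. In Example 3.1, the right-hand side tends to zero whenever $p\to\infty$ and $p=o(d)$.

Our statements on variances use the normalized Frobenius norm. We do not obtain a criterion for the stronger spectral-norm statement in [26, (1.2)].

## 4. Proof of Theorems 2.1 and 2.2

We exchange the $p$ directions for white noise, one at a time. The second-moment calculation of [13, 26] is applied only to a single direction, conditionally on all other observations. This avoids factors that are exponential in $p$. Adding one measurement at a time is a device of Reeves and Pfister [24]. Conditioning on $Z_t$ is Eldan's stochastic localization [10]; see [6] for analogies between such schemes.

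### 4.1. Basic facts and the converse

The Gaussian logarithmic Sobolev inequality gives
$$D(X_s)\le s\,D(X),\qquad 0\le s\le1; \tag{4.1}$$
see [2, Section 5.2]. Since $(X_t)_s$ is distributed as $X_{st}$, the ratio $D(X_t)/t$ is nondecreasing on $(0,1]$.

By the chain rule, $\mathcal D(k+1)-\mathcal D(k)$ is the conditional relative entropy of one coordinate of $Z$ in a random basis, given $k$ others. Further conditioning increases this quantity. Hence $\mathcal D$ is convex, with $\mathcal D(0)=0$, and
$$\mathcal D(p)\le (p/d)\,D(Z). \tag{4.2}$$
This holds for any random vector. Under (c1), we have $D(Z)\le Cd$.

*Proof of Theorem 2.1(ii).* Let $\xi$ be one coordinate of $Z$ in a fixed orthonormal basis. Let $Y$ consist of exact or noisy observations of other coordinates. The chain rule and (4.1) give
$$D(Y,\xi_t)\le(1-t)D(Y)+tD(Y,\xi).$$
Apply this to each coordinate in turn and average over the basis. We obtain $\mathcal D_*(t)\le\mathbb E\,\mathcal D(\Pi)$, where $\Pi$ is binomial with parameters $d$ and $t$. For $t=p/(20d)$,
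$$\mathbb E[\Pi;\Pi>p]\le e^{-2p}\,\mathbb Ee^{3\Pi}\le e^{-p}.$$
Since $\mathcal D(k)\le Ck$, the first inequality follows.

Let $h(x)=x^2$ for $|x|\le1$ and $h(x)=2|x|-1$ otherwise. This function is convex. Bernstein's inequality gives $\mathbb E\exp\{cp\,h(\chi_p^2/p-1)\}\le2$. By the variational formula for relative entropy,
$$cp\int\mathbb E\,h(\|B'Z\|^2/p-1)\,\nu_{d,p}(dB)\le\mathcal D(p)+\log2 .$$
Jensen's inequality in $B$ bounds the integral from below by $\mathbb Eh(b_Z)\ge w$. ∎

### 4.2. A single direction

The next result is the core of the argument. It is proved in Appendix A.

**Proposition 4.1.** *For each $A\ge1$, there are constants $L,C$ and a geometric law on $\{1,2,\dots\}$, all depending only on $A$, with the following property. Let $X$ be a random $n$-vector with $D(X)<\infty$ and with density $\ell$ relative to $\gamma_n$. Set*
$$\Lambda=n^{-1}\log\ell(X),\qquad \tilde b=\min\{\|X\|^2/n-1,\ 1\}.$$
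*If $J$ has that geometric law, then*
$$\int D(\theta'X)\,\nu_{n,1}(d\theta)\le\mathbb E_J\,D(X_{LJ/n})+C\Big\{(\mathbb E\tilde b)^2+\mathbb E|\tilde b|^3+\mathbb E(\Lambda-A)_++n^{-3/2}\Big\}.$$

The first term on the right has coefficient one. This is what allows the inequality to be iterated.

### 4.3. Trading directions for noise

Let $O=(B,B_\perp)$ be a uniformly distributed orthogonal matrix, independent of $(Z,G)$. Let $B$ have $k$ columns, and put $n=d-k$. For $0\le t\le1$, let $\mathcal F$ be generated by the data
$$\omega=(O,\ B'Z,\ B_\perp'Z_t).$$
Let $F(k,t)$ be the relative entropy of $(B'Z,B_\perp'Z_t)$ given $O$, averaged over $O$. Then $F(k,0)=\mathcal D(k)$ and $F(0,t)=\mathcal D_*(t)$. Set $F(k,t)=F(k,1)$ for $t>1$. Finally, put
$$V=\sqrt{1-t}\,Z-\sqrt t\,G,\qquad X=B_\perp'V,\qquad b=\|X\|^2/n-1 .$$

Given $O$, the vector $(B'Z,B_\perp'Z_t,X)$ is a rotation of $(Z,B_\perp'G)$. Appending $\theta'X$ to the data produces, up to a rotation, data with parameters $(k+1,t)$ and an independent standard Gaussian variable. Appending $X_\tau$ produces in the same way data with parameters $(k,t+(1-t)\tau)$ and an independent standard Gaussian vector. The chain rule therefore gives
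$$F(k+1,t)-F(k,t)=\mathbb E\int D(\theta'X\mid\mathcal F)\,\nu_{n,1}(d\theta), \tag{4.3}$$
$$F(k,t+(1-t)\tau)-F(k,t)=\mathbb E\,D(X_\tau\mid\mathcal F),\qquad 0\le\tau\le1 . \tag{4.4}$$
Here $D(\cdot\mid\mathcal F)$ is the relative entropy of the conditional law. In particular, $F$ is nondecreasing in both arguments.

Let $k\le d/2$. We apply Proposition 4.1 to the conditional law of $X$ given $\mathcal F$, with $A=2\log(K\sqrt{2\pi})+3$. By (4.3) and (4.4),
$$F(k+1,t)\le\mathbb E\,F(k,t+2LJ/d)+C\,r(k,t), \tag{4.5}$$
where
$$r(k,t)=\mathbb E\big(\mathbb E[\tilde b\mid\mathcal F]\big)^2+\mathbb E|\tilde b|^3+\mathbb E(\Lambda-A)_++d^{-3/2}.$$
For $t>1$, (4.5) holds with $r(k,t)=0$.

We now bound $r$. Let $\phi_d$ be the standard Gaussian density. Let $\ell_{\mathcal F}$ be the density of $(B'Z,B_\perp'Z_t)$ relative to $\gamma_d$, given $O$ and evaluated at the data. Then
$$e^{n\Lambda}=\frac{f(Z)}{\phi_d(Z)\,\ell_{\mathcal F}},\qquad\mathbb E[1/\ell_{\mathcal F}]\le1 .$$
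Using (c1) and $d/n\le2$, we get
$$\Lambda-A\le(b_Z-1)+\big(n^{-1}\log(1/\ell_{\mathcal F})-1\big).$$
Markov's inequality, applied to $1/\ell_{\mathcal F}$, gives
$$\mathbb E(\Lambda-A)_+\le\mathbb E(b_Z-1)_++e^{-n}. \tag{4.6}$$

Next, $1+b$ is the product of $\|V\|^2/d$ and an independent rescaled beta variable. The latter has mean one and fourth central moment at most $Ck^2/d^4$. Moreover,
$$\|V\|^2/d-1=(1-t)b_Z+t(\|G\|^2/d-1)-2\sqrt{t(1-t)}\,Z'G/d .$$
It follows that
$$b=(1-t)b_Z+\zeta,\qquad \mathbb E[\zeta^4\mid Z]\le C(2+b_Z)^4\,(t+k/d)^2/d^2 . \tag{4.7}$$
Use (4.7) on the event $|b_Z|\le1$, and $|\tilde b|\le1$ on its complement. This gives $\mathbb E\tilde b^2\le C(w+1/d)$, and so
$$r(k,t)\le C(w+1/d). \tag{4.8}$$

Let $J_1,J_2,\dots$ be independent copies of $J$, and put $T_j=2L(J_1+\dots+J_j)/d$. For $p\le d/2$, iteration of (4.5) yields
$$F(p,t)\le\mathbb E\,\mathcal D_*(t+T_p)+C\sum_{j<p}\mathbb E\,r(p-1-j,\ t+T_j). \tag{4.9}$$
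Since $J$ has an exponential moment, there is $C_0\ge1$ such that
$$\mathbb P(T_p>C_0p/d)\le e^{-2p},\qquad\mathbb E[\,dT_p;\,T_p>C_0p/d\,]\le Ce^{-p}.$$
Also, $\mathcal D_*(s)\le Cds$ by (4.1). Therefore, for $t\le C_0p/d$,
$$F(p,t)\le\mathcal D_*(t+C_0p/d)+C(pw+p/d+e^{-p}). \tag{4.10}$$
The case $t=0$ proves Theorem 2.1(i) for $p\le d/2$. For larger $p$, that bound follows from $\mathcal D(p)\le D(Z)=\mathcal D_*(1)$.

### 4.4. Refining the radial term

Assume (c2) from now on, so that $w\le C/d$. To treat conditional means, we must improve the error $p/d$ in (4.10) to $o(p/d)$. We do so by showing that the data cannot predict $\|Z\|$. The proof uses two conditionally independent copies, as in [8, 9].

**Lemma 4.2.** *If $|g|\le1$, $k\le d/2$ and $t\le1/2$, then*
$$\operatorname{Var}\mathbb E[g(Z)\mid\mathcal F]\le C\big(F(2k,2t)+t+k/d\big)^{1/4}.$$

*Proof.* Choose a version $\psi(\omega)$ of $\mathbb E[g(Z)\mid\mathcal F]-\mathbb Eg(Z)$ with $|\psi|\le2$. Let $\bar\psi(z)$ be the mean of $\psi(\omega)$ when $Z=z$. Then
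$$\mathbb E\psi^2=\mathbb E[g(Z)\bar\psi(Z)]\le\big(\mathbb E\bar\psi(Z)^2\big)^{1/2},\qquad\mathbb E\bar\psi(Z)^2=\mathbb E[\psi(\omega_1)\psi(\omega_2)],$$
where $\omega_1,\omega_2$ are copies of $\omega$ that are independent given $Z$.

This pair can be simulated from data with parameters $(2k,2t)$. Indeed, the two subspaces span a uniformly distributed subspace of dimension $2k$, and two copies of $Z_t$ are equivalent to one copy of $Z_{2t/(1+t)}$. By Pinsker's inequality, replacing $Z$ with a standard Gaussian vector changes the law of the pair by at most $\tau=F(2k,2t)^{1/2}$ in total variation. Since $\mathbb E\psi=0$, we obtain
$$\mathbb E\bar\psi(Z)^2\le\operatorname{Var}\bar\psi(G)+C\tau .$$

Now let $Z$ be standard Gaussian and fix $O$. On Hermite polynomials of degree $j\ge1$, the map $h\mapsto\mathbb E[\mathbb E[h(Z)\mid\omega]\mid Z]$ acts as $Q^{\otimes j}$, where $Q=BB'+t(I_d-BB')$. We have $Q^{\otimes j}\le Q\otimes I_d^{\otimes(j-1)}$ and $\mathbb EQ\le(t+k/d)I_d$. So the squared maximal correlation between $Z$ and $\omega$ is at most $t+k/d$. Hence $\operatorname{Var}\bar\psi(G)\le4(t+k/d)$, and the lemma follows. ∎

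Let $p\le d/(4C_0)$, $k\le p$ and $t\le C_0p/d$. Put
$$\varrho=\mathcal D_*(4C_0p/d)+p/d+e^{-p}.$$
By (4.10), $F(2k,2t)+t+k/d\le C\varrho$. The variable $\sqrt d\,b_Z$ is centered and has fourth moment at most $K$. Truncate it at level $u$ and apply Lemma 4.2. With $u^2=\varrho^{-1/8}$, this gives
$$\mathbb E\big(\mathbb E[\sqrt d\,b_Z\mid\mathcal F]\big)^2\le Cu^2\varrho^{1/4}+Cu^{-2}\le C\varrho^{1/8}.$$

By (4.7), $\mathbb Eb^4\le C/d^2$ and $\mathbb E\zeta^2\le Cp/d^2$. Together with (4.6) and $|b-\tilde b|\le b^2$, these bounds yield
$$r(k,t)\le C\varrho^{1/8}/d .$$
Insert this in (4.9), started at $t=0$, and use (4.8) on the event $T_p>C_0p/d$. The inequality $xy^{1/8}\le x^{8/7}+y$ then gives
$$\mathcal D(p)\le C\big\{\mathcal D_*(4C_0p/d)+(p/d)^{9/8}+e^{-p}\big\}. \tag{4.11}$$

### 4.5. Conditional moments

For $t<1$, set
$$m=\mathbb E[X\mid\mathcal F],\qquad\Sigma=\operatorname{Var}[X\mid\mathcal F],\qquad M(k,t)=\frac{\mathbb E\|m\|^2}{1-t}.$$
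Then $M(k,0)=\mathcal N(k)$ and $M(0,t)=\mathcal N_*(t)/(1-t)^2$. We use two identities:
$$\partial_tF=\tfrac12M,\qquad\partial_tM=(1-t)^{-2}\,\mathbb E\|\Sigma-I_n\|_F^2 . \tag{4.12}$$

The first is de Bruijn's identity. For the second, put $s=t/(1-t)$ and realize the noisy observation as $Y_s=sB_\perp'Z+W_s$, with $W$ a Brownian motion. Let $\hat Z_s$ be the conditional mean of $B_\perp'Z$. The filtering equations [18, Chapter 8] read
$$dY_s=\hat Z_s\,ds+d\widetilde W_s,\qquad d\hat Z_s=(1+s)^{-1}\Sigma\,d\widetilde W_s,$$
where $\widetilde W$ is the innovation Brownian motion. Hence $m/\sqrt{1-t}=(1+s)\hat Z_s-Y_s$ is a martingale with differential $(\Sigma-I_n)\,d\widetilde W_s$, and the identity follows.

In particular, $M(0,\cdot)$ is nondecreasing. Thus, for $0<s\le t\le1/2$,
$$\mathcal N_*(s)\le4\mathcal N_*(t),\qquad\mathcal D_*(t)\le2t\,\mathcal N_*(t),\qquad\mathcal N_*(t)\le2\mathcal D_*(2t)/t . \tag{4.13}$$

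**Lemma 4.3.** *For $k\le d/2$ and $t\le1/2$, the quantity $\Gamma=M(k+1,t)-(1-1/n)M(k,t)$ is nonnegative, and*
$$\mathbb E\|\Sigma-I_n\|_F^2\le18\,d\,\Gamma+4M(k,t)+C .$$

*Proof.* Let $P=I_n-\theta\theta'$. After $\theta'X$ is revealed, the conditional mean of $PX$ takes the place of $m$. Its variance is at least that of the linear regression of $PX$ on $\theta'X$. Therefore
$$(1-t)\,\Gamma\ge\mathbb E\,\frac{\|P\Sigma\theta\|^2}{\theta'\Sigma\theta}.$$
Let $\Sigma_0$ be the traceless part of $\Sigma$, so that $P\Sigma\theta=P\Sigma_0\theta$. Integration over the sphere gives
$$\mathbb E_\theta\|P\Sigma\theta\|^2=\frac{\|\Sigma_0\|_F^2}{n+2},\qquad
\mathbb E_\theta\big[\|\Sigma_0\theta\|^2\,\theta'\Sigma\theta\big]\le\frac{3\|\Sigma_0\|_F^2\operatorname{tr}\Sigma}{n(n+2)} .$$
By the Cauchy–Schwarz inequality, $\Gamma\ge\mathbb E[\|\Sigma_0\|_F^2/(9\operatorname{tr}\Sigma)]$.

Put $\beta=\mathbb E[b\mid\mathcal F]$, so that $\operatorname{tr}\Sigma+\|m\|^2=n(1+\beta)$. If $\beta\le1$, then $\operatorname{tr}\Sigma$ and $\|m\|^2$ are at most $2n$, and
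$$\|\Sigma-I_n\|_F^2=\|\Sigma_0\|_F^2+\frac{(\operatorname{tr}\Sigma-n)^2}{n}\le\|\Sigma_0\|_F^2+2n\beta^2+4\|m\|^2 .$$
If $\beta>1$, then $\|\Sigma-I_n\|_F^2\le5n^2\beta^4$. Since $\mathbb E\beta^4\le C/d^2$, the lemma follows. ∎

From $\Gamma\ge0$ at $t=0$, we also get
$$\mathcal N(k)\le2\mathcal N(p),\qquad k\le p\le d/2. \tag{4.14}$$

*Proof of Theorem 2.2(i).* Every real random variable $\xi$ satisfies $D(\xi)\ge(\mathbb E\xi)^2/2$. So (4.3) and the convexity of $\mathcal D$ give, for $k\le2p$,
$$\mathcal N(k)\le2d\,\big(\mathcal D(k+1)-\mathcal D(k)\big)\le(d/p)\,\mathcal D(4p).$$
Apply (4.11) with $4p$, then (4.13) and $e^{-p}\le d^{-2}$. This bounds $\mathcal N(k)$ as claimed for all $k\le2p$. Lemma 4.3 at $t=0$ gives $\mathcal V(k)\le C\mathcal N(k+1)+C/d$, which completes the proof. ∎

*Proof of Theorem 2.2(ii).* By (4.12) and Lemma 4.3, for $k\le d/2$ and $t\le1/2$,
$$\partial_tM(k,t)\le72d\,\big(M(k+1,t)-M(k,t)\big)+160M(k,t)+C_1 .$$
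Hence $u(k,t)=e^{-160t}(M(k,t)+C_1)$ satisfies
$$\partial_tu(k,t)\le72d\,\big(u(k+1,t)-u(k,t)\big).$$
Let $\Pi$ be a Poisson process of rate $72d$. Then $s\mapsto u(\Pi_s,t-s)$ is a submartingale until $\Pi$ reaches $p$. Using (4.14) and $M\le2d$, we obtain
$$u(0,t)\le2\mathcal N(p)+C_1+Cd\,\mathbb P(\Pi_t\ge p).$$
For $t=p/(500d)$, the probability is at most $e^{-p}\le d^{-2}$. Thus
$$\mathcal N_*(t)\le M(0,t)\le C\mathcal N(p)+C/d+C_1(e^{160t}-1).$$
In view of (4.13), this proves the claim. ∎

## Appendix A. Proof of Proposition 4.1

Constants in this appendix depend only on $A$. Write $R$ for the expression in braces, $\mu$ for the law of $X$, and $\Delta(\mu)$ for the left-hand side. By (4.2),
$$\Delta(\mu)\le D(X)/n=\mathbb E\Lambda\le A+R .$$
So we may assume that $R$ is below a small constant. In particular, $n$ is large. Terms of order $e^{-cn}$ are absorbed into $CR$.

**Step 1: Truncation.** Define $\kappa$ by $e^{A+1}\sqrt{6\pi e\kappa}=e^{-11}$. With $b(x)=\|x\|^2/n-1$, let
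$$S_0=\{x:|b(x)|\le\kappa/4\},\qquad S_1=\{x\in S_0:\ell(x)\le e^{(A+1)n}\}.$$
Let $\mu_0$ be $\gamma_n$ conditioned on $S_0$. Let $\mu_1$ and $\mu_2$ be $\mu$ conditioned on $S_1$ and on its complement. Then
$$\varepsilon_0:=\gamma_n(S_0^c)\le2e^{-cn},\qquad\varepsilon_1:=\mu(S_1^c)\le CR\le1/2 .$$
We have $\varepsilon_1\log(1/\varepsilon_1)\le n\varepsilon_1+e^{-n}$, and so
$$\varepsilon_1D(\mu_2)=\mathbb E[n\Lambda;X\notin S_1]+\varepsilon_1\log(1/\varepsilon_1)\le CnR .$$
Convexity and (4.2) now give
$$\Delta(\mu)\le\Delta(\mu_1)+CR. \tag{A.1}$$

For $x,x'\in S_0$, write
$$b=b(x),\quad b'=b(x'),\quad\rho=\langle x,x'\rangle/n,\quad\delta=\|x-x'\|^2/n .$$
Call the pair *near* if $|\rho|>1-\kappa$. Then $x'$ lies in a ball of squared radius $3\kappa n$ around $x$ or $-x$. Each such ball has volume at most $(6\pi e\kappa)^{n/2}$. Both $\mu_0$ and $\mu_1$ have Lebesgue densities at most $2e^{(A+1)n}$. Integration in polar coordinates thus gives, for $x\in S_0$,
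$$\int_{\text{near}}(1+\delta^{-1/2})\,\mu_i(dx')\le e^{-10n},\qquad i=0,1. \tag{A.2}$$

Set $\sigma=\mu_1-\mu_0$ and $m_k=\int(x/\sqrt n)^{\otimes k}\sigma(dx)$. Then $\|m_k\|_F^2=\iint\rho^k\,d\sigma\,d\sigma$ and $m_0=0$.

**Step 2: A second-moment bound.** We show that
$$\Delta(\mu_1)\le C\sum_{k=1}^n\|m_k\|_F^2+CR . \tag{A.3}$$

Write $\theta=a/\|a\|$ with $a\sim\gamma_n$. Let $f_a$, $g_a$ and $\varphi_a$ be the densities of $\langle a,x\rangle/\sqrt n$ under $\mu_1$, $\mu_0$ and $\gamma_n$. Relative entropy is invariant under scaling and is bounded by the chi-square divergence. So the integrand in $\Delta(\mu_1)$ is at most
$$2\int\frac{(f_a-g_a)^2}{\varphi_a}+2\chi^2(\mu_0\|\gamma_n),\qquad\text{where}\quad\chi^2(\mu_0\|\gamma_n)=\frac{\varepsilon_0}{1-\varepsilon_0}.$$

The event $n\le\|a\|^2\le4n$ is independent of $\theta$ and has probability at least $1/4$. On this event, $1/\varphi_a\le2/\phi_1$, and $f_a$ and $g_a$ vanish outside $I=[-3\sqrt n,3\sqrt n]$. Therefore
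$$\Delta(\mu_1)\le16\,\mathbb E_a\int_I\frac{(f_a-g_a)^2}{\phi_1}+CR\le16\iint H\,d\sigma\,d\sigma+CR .$$
Here
$$H(x,x')=\int_I\frac{\varphi_{x,x'}(y,y)}{\phi_1(y)}\,dy\le e^{9n/2}\,\delta^{-1/2},$$
and $\varphi_{x,x'}$ is the centered bivariate normal density with variances $1+b$, $1+b'$ and covariance $\rho$.

To justify the inequality involving $H$, first convolve $f_a-g_a$ with a Gaussian density of small variance. Fubini's theorem then gives the corresponding identity. Let the variance tend to zero, using Fatou's lemma on the left and dominated convergence on the right. The dominating function $e^{9n/2}\delta^{-1/2}$ is integrable by (A.2).

By (A.2), near pairs contribute at most $4e^{-5n}$. For the other pairs, $|\rho|\le1-\kappa$ and $|bb'|\le\kappa^2/16$. A Gaussian integration gives
$$\int_{\mathbb R}\frac{\varphi_{x,x'}(y,y)}{\phi_1(y)}\,dy=\big((1-\rho)^2-bb'\big)^{-1/2}.$$
The integrand is a bounded multiple of a centered normal density with bounded variance. So restricting it to $I$ changes the integral by $O(e^{-cn})$. Uniformly over pairs that are not near, we obtain
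$$H=\sum_{k=0}^n\rho^k+\tfrac12bb'+O\big(|bb'\rho|+b^2b'^2+e^{-cn}\big).$$
The polynomial part is at most $e^n$ in absolute value on $S_0\times S_0$. By (A.2), its integral can be extended to all pairs at an exponentially small cost. With $\bar\sigma=\mu_0+\mu_1$ and $v=\int b^2d\bar\sigma$, the Cauchy–Schwarz inequality gives
$$\iint H\,d\sigma\,d\sigma\le\sum_{k=1}^n\|m_k\|_F^2+\tfrac12\Big(\int b\,d\sigma\Big)^2+Cv\Big(\iint\rho^2d\bar\sigma\,d\bar\sigma\Big)^{1/2}+Cv^2+CR .$$

Three bounds control the extra terms:
$$\Big|\int b\,d\sigma\Big|\le2|\mathbb E\tilde b|+2\varepsilon_1+Ce^{-cn},\qquad v^{3/2}\le C\int|b|^3d\bar\sigma\le CR,$$
$$\Big(\iint\rho^2d\bar\sigma\,d\bar\sigma\Big)^{1/2}=\Big\|m_2+2\int\frac{x\otimes x}{n}\,\mu_0(dx)\Big\|_F\le\|m_2\|_F+\frac3{\sqrt n}.$$
Since $v\le1$, $v\|m_2\|_F\le v^2+\|m_2\|_F^2$ and $v/\sqrt n\le v^{3/2}+n^{-3/2}$, this proves (A.3).

**Step 3: Detecting the tensors in noise.** We use unbiased Hermite estimators, a standard tool in functional estimation [5]. The new point is that (A.2) makes their second moments decay exponentially in the degree.

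Fix $1\le k\le n$ and put $s=4k/\kappa$. Let $P_i$ be the law of $u+s^{-1/2}G$, where $u=x/\sqrt n$, $x\sim\mu_i$ and $G\sim\gamma_n$. Define the real polynomials
$$h(u)=\langle m_k,u^{\otimes k}\rangle,\qquad g(y)=\mathbb E\,h\big(y+\sqrt{-1}\,s^{-1/2}G\big).$$
Then $\mathbb Eg(u+s^{-1/2}G)=h(u)$. The Hermite expansion gives
$$\mathbb Eg(u+s^{-1/2}G)^2=\sum_{j=0}^k\frac{\|\nabla^jh(u)\|_F^2}{j!\,s^j}\le\sum_{j=0}^k\frac{k^{2j}}{j!\,s^j}\,\big\|m_k[u^{\otimes(k-j)}]\big\|_F^2 ,$$
where the square brackets denote contraction.

For $l\le n$, the second-moment matrix of $u^{\otimes l}$ under $\mu_i$ has squared Frobenius norm $\iint\rho^{2l}d\mu_id\mu_i$. By (A.2), this is at most
$$(1-\kappa)^{2l}+(1+\kappa/4)^{2l}e^{-10n}\le2(1-\kappa)^{2l}.$$
The spectral norm is bounded by the Frobenius norm. Hence
$$\int g^2dP_i\le2\|m_k\|_F^2\,(1-\kappa)^k\exp\Big\{\frac{k^2}{s(1-\kappa)}\Big\}\le2\|m_k\|_F^2\,e^{-\kappa k/2}.$$

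On the other hand, $\int g\,d(P_1-P_0)=\|m_k\|_F^2$. Let $\mathsf H^2=\int(\sqrt{dP_1}-\sqrt{dP_0})^2$. The Cauchy–Schwarz inequality gives
$$\|m_k\|_F^2\le8e^{-\kappa k/2}\,\mathsf H^2 .$$

If $x$ is replaced by $X$, then $u+s^{-1/2}G$ is a multiple of $X_t$ with $t=s/(n+s)\le s/n$. The squared Hellinger distance is at most the relative entropy. By the triangle inequality,
$$\mathsf H^2\le\min\big\{2,\ 3D(X_{4k/(\kappa n)})+6\varepsilon_0+6\varepsilon_1\big\}.$$

Let $\mathbb P(J=k)$ be proportional to $e^{-\kappa k/2}$. Combining the last two displays with (A.1) and (A.3), we find $C_2\ge1$ such that
$$\Delta(\mu)\le C_2\,\mathbb E_J\min\{1,\ D(X_{4J/(\kappa n)})\}+CR .$$
Set $L=4C_2/\kappa$. If $LJ\le n$, then (4.1) gives $C_2D(X_{4J/(\kappa n)})\le D(X_{LJ/n})$. The event $LJ>n$ has probability at most $Ce^{-cn}$. This completes the proof. ∎

## Appendix B. Proofs for Section 2

*Proof of Corollary 2.3.* For (i), put $q=\min\{1/w,dt_*\}$. We have $q\ge c$, because $w\le K+1$ and $\mathcal D_*(t)\le Cdt$.

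If $q$ exceeds a large constant, Theorem 2.1(i) gives $\mathcal D(p_1)\le C$ for an integer $p_1\ge cq$. Since $\mathcal D(p)/p$ is nondecreasing, $1+p_*\ge cq$. For smaller $q$, this bound is trivial.

Conversely, if $p_*\ge1$, then Theorem 2.1(ii) gives $p_*w\le C$ and $\mathcal D_*(p_*/(20d))\le C$. By (4.1), $dt_*\ge cp_*$. Hence $1+p_*\le Cq$.

For (ii), apply Theorem 2.2 with $p=\lceil\max\{Cp_d,2\log d\}\rceil=o(q_d)$, and use (4.13). ∎

*Proof of Theorem 2.4.* Given $p=o(q_d)$, choose integers $p_1$ with $p=o(p_1)$ and $p_1=o(q_d)$.

**(ii) implies (i).** We pass from total variation to relative entropy by reverse hypercontractivity, in the spirit of [19]. Fix $\varepsilon\in(0,1/2)$ and put $t=p_1/d$. Let $\ell$ be the density of $Z_t$ relative to $\gamma_d$, and let $E=\{\ell(Z_t)\le2\}$. Then $\mathbb P(E^c)\le2\|\mathcal L(Z_t)-\gamma_d\|_{TV}\to0$. Define
$$S=\big\{z:\ f(z)\le K^d,\ \ |\|z\|^2/d-1|\le p_1^{-1/2},\ \ \mathbb P(E\mid Z=z)\ge1/2\big\}.$$
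We have $\mathbb E\log_+f(Z)\le D(Z)+1$. So there is $K=K(\varepsilon)$ such that $\mathbb P(Z\in S)\ge1-\varepsilon$ for large $d$. Let $\tilde Z$ have the law of $Z$ conditioned on $S$.

Let $P_z$ be the law of $Z_t$ given $Z=z$, and let $Q_z$ be this law conditioned on $E$. The mixture $Q=\mathbb EQ_{\tilde Z}$ satisfies $Q\le8\gamma_d$. Let $U$ be the Markov kernel $Y\mapsto Y_{1/4}$. It preserves $\gamma_d$, so $UQ\le8\gamma_d$.

For $Y\sim P_z$, the pair $(Y,Y_{1/4})$ is Gaussian, with coordinatewise correlation $\rho\le1/2$. Borell's reverse hypercontractive inequality [4] gives, for any event $E$ determined by $Y$,
$$\mathbb E\log\mathbb P(E\mid Y_{1/4})\ge(1-\rho^2)^{-1}\log\mathbb P(E).$$
The density of $UQ_z$ relative to $UP_z$ is $\mathbb P(E\mid Y_{1/4})/\mathbb P(E)$. So, for $z\in S$, the relative entropy of $UP_z$ with respect to $UQ_z$ is at most $1$. By joint convexity,
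$$D(\tilde Z_{t/4})\le1+\log8 .$$

The vector $\tilde Z$ satisfies (c1) with constant $2K$, and it has $w\le1/p_1$. By Theorem 2.1(i), its function $\mathcal D$ is bounded at an integer of order $p_1$. That function therefore tends to zero at $p$. By Pinsker's inequality, the upper limit of the integral in (i) is at most $\varepsilon$.

**(i) implies (ii).** Apply (i) with $p_1$. It gives $\|B'Z\|^2/p_1=1+O_P(p_1^{-1/2})$ for uniformly distributed $B$. The left side equals $1+b_Z$ times an independent factor of the form $1+O_P(p_1^{-1/2})$. Hence $\sqrt p\,b_Z\to0$ in probability.

Put $t=p/d$ and $s=dt/(1-t)$, so that $s/p\to1$. We simulate $Z_t/\sqrt{1-t}=\sqrt{s/d}\,Z+G$ approximately from the projection.

Let $A$ be a $p_1\times d$ standard Gaussian matrix, and put $y=AZ$. The pair $(A,y)$ can be simulated from $(B,B'Z)$. Draw $\xi\sim N(\sqrt s,1)$ independently. Choose a unit vector $e$, depending only on $(y,\xi)$, with $e'y=\sqrt d\,\xi$. This is possible with probability tending to one, because $s=o(p_1)$.

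Given $Z=z$, write $\hat z=z/\|z\|$ and $r=\|z\|/\sqrt d$. The matrix $A(I_d-\hat z\hat z')$ is independent of $(y,\xi)$. So the component of $A'e$ orthogonal to $z$ is an independent standard Gaussian vector in $z^\perp$. The component along $\hat z$ is $\xi/r$, unless the choice of $e$ fails. Now
$$\big\|N(\sqrt s/r,\ r^{-2})-N(\sqrt s\,r,\ 1)\big\|_{TV}\le C(1+\sqrt s)\,|r-1|$$
for $r$ near one, and the right side tends to zero in probability.

Thus $A'e$ is within $o(1)$ of $Z_t/\sqrt{1-t}$ in total variation. The same simulation works when $Z$ is standard Gaussian. Since randomization contracts total variation, (ii) follows. ∎

## Appendix C. Proofs for Section 3

*Example 3.1.* Constants here may depend on $r$. The Poincaré inequality implies $\|g-\mathbb Eg\|_{L^4}\le C\|\nabla g\|_{L^4}$. Applied to linear functions and then to $\|z\|^2$, it gives (c2).

For (3.1), we use the iterated Poincaré argument behind higher-order Stein kernels [7, 12]. Let $g:\mathbb R^d\to\mathbb R^d$ be bounded, and put $h(z)=\mathbb Eg(\sqrt t\,z+\sqrt{1-t}\,G)$. Gaussian integration by parts gives
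$$\mathbb E\langle Z-\sqrt t\,Z_t,\ g(Z_t)\rangle=(1-t)\,\mathbb E\big[\langle Z,h(Z)\rangle-\operatorname{div}h(Z)\big].$$
The last expectation is unchanged if a polynomial field of degree at most $r-1$ is subtracted from $h$. So we may assume that $\mathbb E\nabla^jh(Z)=0$ for $j<r$. The divergence term then vanishes. The Poincaré inequality, applied $r$ times, and Bessel's inequality give
$$\mathbb E\|h(Z)\|^2\le K^r\,\mathbb E\|\nabla^rh(Z)\|_F^2\le K^r\,r!\,\Big(\frac t{1-t}\Big)^r\,\mathbb E\|g(Z_t)\|^2 .$$
Now (3.1) follows by the Cauchy–Schwarz inequality and duality. By (4.13), $\mathcal D_*(t)\le Cdt^{r+1}$ for $t\le1/2$. Theorems 2.1 and 2.2 give the stated ranges.

For optimality, let $H_j$ be the Hermite polynomials. Take i.i.d. components whose density is bounded above and below by multiples of the Gaussian one. Choose it so that the first $r$ moments are Gaussian and $\mathbb EH_{r+1}(z_1)\ne0$. The test field $g(y)=(H_r(y_i))_{i\le d}$ gives $\mathcal N_*(t)\ge cdt^r$ for $t\le1/2$. By (4.12), $\mathcal D_*(t)\ge cdt^{r+1}$. The converse parts of the two theorems now apply.

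*Example 3.2.* The density of $Z$ is at most one, and $\|Z\|^2-d=S'G_0+(\|G_0\|^2-d)/2$. This gives (c1) and (c2).

The vector $Z_t$ is distributed as $S_{t/2}$. Its differential entropy is at most $\log N+\frac d2\log(2\pi e(1-t/2))$. Hence $\mathcal D_*(t)\ge dt/4-\log N$. By (4.13), $\mathcal N_*(t)\ge d/16$ for $8(\log N)/d\le t\le1/2$. Theorem 2.2(ii) gives (i).

For (ii), let $\bar Z$ be built in the same way from the uniform law on $\{-1,1\}^d$. The law of $\bar Z_t$ is the expectation of the law of $Z_t$. A one-dimensional Hermite expansion gives $D(\bar Z_t)\le Cdt^4$. With $s=t/(2-t)$ and $\xi\sim\gamma_1$, the expected chi-square divergence of $Z_t$ from $\bar Z_t$ is at most
$$N^{-1}\big(1+\mathbb E\tanh^2(s+\sqrt s\,\xi)\big)^d\le e^{2dt}/N .$$
So $\mathcal D_*(t)$ has expectation at most $Cdt^4+e^{2dt}/N$. By (4.13), $\mathcal N_*(t)$ has expectation at most $Cdt^3+2e^{4dt}/(Nt)$. Apply Theorem 2.2(i) with $p=\lfloor c\log N\rfloor$.

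*Section 3.2.* The moments of $Z$ up to order 20 agree with those of a vector with i.i.d. components. In condition (b1)(a) of [26], bound the spectral norm by the Frobenius norm and raise the exponent to $2k+2$. For $k\le4$, every expectation in (b1) is then that of a polynomial of degree at most 20 in each copy of $Z$. So it equals its value for i.i.d. components. There, (a) follows from Rosenthal's inequality, and (b) and (c) hold by [26, Example 3.1].

Every marginal of a rotation of $Z$ is a mixture of Gaussian laws with variance $1/2$. Its density is at most one, which gives (b2).

Finally, $\mathbb E\|Z\|^4\le Cd^2$ and $\mathcal N(p)\ge cd$ for $C\log d\le p\le cd$. By the Paley–Zygmund inequality, the error $\|\mathbb E[Z\mid B'Z]-BB'Z\|$ exceeds $c\sqrt d$ with probability at least $c$, for a set of matrices $B$ of measure at least $c$.

*Section 3.3.* Sum the bound of Lemma 4.3 at $t=0$ over $k<p$. The differences $\mathcal N(k+1)-\mathcal N(k)$ telescope, and (4.14) controls the other terms. This gives (3.2). ∎
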